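\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Normal numbers and measure rigidity below positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorems of Host and of Rudolph and Johnson into the range of zero entropy. Suppose that the base $b$ digits of a random number are stationary, and that the first $n$ digits leave the next $(\log n)^\gamma$ digits unpredictable, for some $\gamma<3/2$. We prove that the number is almost surely normal to every multiplicatively independent base. This applies to ergodic measures with discrete spectrum which come from sieves. We also prove that under any singular $\times2,\times3$-invariant measure the first $n$ binary digits determine the next $o((\log n)^{3/2})$ digits with probability tending to one. Rudolph's theorem is the case of a single digit. The method also works without stationarity, for digits which are arbitrary functions of earlier free digits. As an application, Toeplitz numbers are almost surely absolutely normal whenever a positive proportion of the primes is left unconstrained.
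\end{abstract}

\maketitle

\noindent Mathematics Subject Classification: 11K16, 37A44, 11L07

\section{Introduction and statement of results}

Fix an integer $b\ge2$, and write $x_1,x_2,\dots$ for the base $b$ digits of a number $x\in[0,1)$. The numbers whose expansion begins with a word $w$ form a half-open interval $[w]$, and we put $I_n(x)=[x_1\dots x_n]$. The number $x$ is \emph{normal} to an integer base $r\ge2$ if $(r^nx)_{n\ge1}$ is uniformly distributed modulo~$1$, and \emph{absolutely normal} if this holds for all $r$. We call $r$ \emph{independent} of $b$ if $\log b/\log r$ is irrational. For every other $r$, normality to base $r$ is the same as normality to base $b$.

Cassels~\cite{Cassels} and Schmidt~\cite{Schmidt} discovered that random numbers with restricted digits in base $b$ are normal to the independent bases. Aistleitner, Becher and Carton~\cite{ABC} proved the same for the restriction $x_{2n}=x_n$. They also determined how much dependence among the digits is compatible with normality to the base $b$ itself. Here we study this question for the independent bases.

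For stationary digits the known answer is given by entropy. Let $T_bx=bx\bmod1$. If $\mu$ is $T_b$-invariant and ergodic and has positive entropy, then $\mu$-almost every number is normal to every independent base. This is Host's theorem~\cite{Host}, as extended by Lindenstrauss~\cite{Lin} and by Hochman and Shmerkin~\cite{HS}. Hochman~\cite{Hoc26} recently showed that for non-atomic ergodic measures of zero entropy almost every $T_r$-orbit is dense, and he points out that Host's conclusion is not known in that case. Our first theorem gives it under a condition which is strictly weaker than positive entropy.

\begin{theorem}\label{thm:host}
Let $\mu$ be a $T_b$-invariant probability measure on $[0,1)$, and let $0<\gamma<3/2$. Then $\mu$-almost every $x$ which satisfies
\begin{equation}\label{unpred}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\frac{\mu\big(I_{n+\lfloor(\log N)^\gamma\rfloor}(x)\big)}{\mu\big(I_n(x)\big)}=0
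\end{equation}
is normal to every base independent of $b$.
\end{theorem}

The quotient in \eqref{unpred} is the conditional probability, given the first $n$ digits, of the block which actually follows them. Positive entropy means that unforeseeable digits arrive at a constant rate. Condition \eqref{unpred} allows the rate to fall almost as low as $(\log n)^{-3/2}$.

Host's theorem is tied to Furstenberg's conjecture that Lebesgue measure is the only non-atomic probability measure invariant under both $T_b$ and $T_r$, for independent $b$ and $r$. An ergodic counterexample would be singular. Rudolph~\cite{Rudolph} and Johnson~\cite{Johnson} proved that it would have zero entropy. To restate this, put
\[
p_\mu(N,L)=\sum_{|w|=N}\ \max_{|v|=L}\ \mu[wv].
\]
This is the best possible probability of guessing $L$ further digits after seeing the first $N$. Zero entropy is equivalent to $p_\mu(N,1)\to1$.

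\begin{theorem}\label{thm:rigid}
Let $r$ be independent of $b$. Let $\mu$ be a probability measure on $[0,1)$ which is invariant under $T_b$ and $T_r$ and singular with respect to Lebesgue measure. Then
\[
\lim_{N\to\infty}p_\mu(N,L(N))=1\qquad\text{whenever}\qquad L(N)=o\big((\log N)^{3/2}\big).
\]
\end{theorem}

Thus Furstenberg's conjecture holds for every ergodic measure which fails to be predictable over this range. The effective Rudolph--Johnson theorem of Bourgain, Lindenstrauss, Michel and Venkatesh~\cite{BLMV} produces a Lebesgue part whose weight is the normalized entropy at a given scale, and in zero entropy this weight tends to zero. Burton and Juschenko~\cite{BJ} obtain rates for the decay of entropy under assumptions on eigenfunctions. Theorem~\ref{thm:rigid} gives one rate for all singular measures, with no further assumption.

The next theorem shows that the hypothesis of Theorem~\ref{thm:host} is met by natural measures of zero entropy, even with discrete spectrum. These are the Mirsky measures of certain sieves.

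\begin{theorem}\label{thm:sieve}
Let $\mathcal B$ be a set of primes with $\sum_{p\in\mathcal B}1/p<\infty$. Assume that for some $\theta<3/2$ and all large $y$,
\[
\sum_{p\in\mathcal B,\ p>y}\frac1p\ge(\log y)^{-\theta}.
\]
For each $p\in\mathcal B$ strike out one residue class modulo $p$, uniformly and independently, and let $X$ be the sum of $b^{-n}$ over the positive integers $n$ which remain. The law $\mu$ of $X$ is $T_b$-invariant and ergodic and has zero entropy, and $X$ is almost surely normal to every base independent of $b$. Moreover, $p_\mu(N,\lfloor(\log N)^\gamma\rfloor)\to0$ for $\theta<\gamma<3/2$.
\end{theorem}

The primes of prime index are an example of such a set $\mathcal B$. The last assertion shows that the conclusion of Theorem~\ref{thm:rigid} does not follow from zero entropy.

We now drop stationarity. Let $S\subset\mathbb N$ be a set of \emph{free} positions. The digits $X_s$, $s\in S$, are independent, and none of them takes any value with probability more than $1-\kappa$, where $\kappa>0$ is fixed. Every other digit $X_n$ is an arbitrary function of $(X_s)_{s\in D_n}$, for some set $D_n\subset S\cap[1,n)$. For $s\in S$ put $D_s=\{s\}$ and
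\[
d(s,L)=\#\{n\le s+L:\ s\in D_n\}.
\]
This counts the nearby digits which the free digit $X_s$ can affect. Let $X=\sum_{n\ge1}X_nb^{-n}$.

\begin{theorem}\label{thm:dep}
Assume that there are positive integers $\Delta$ and $R\le L$, depending on $N$, such that as $N\to\infty$:
\begin{enumerate}[(i)]
\item for all but $o(N)$ integers $m\le N$, the interval $(m,m+\Delta]$ contains some $s\in S$ with $d(s,L)\le R$;
\item $\Delta=o(L)$ and $R\log(2L/R)=o\big(\min\{L,(\log N)^3/L^2\}\big)$.
\end{enumerate}
Then $X$ is almost surely normal to every base independent of $b$. This applies in each of the following cases, where $S$ is infinite and gaps are measured from $s\in S$ to the next element of $S$.
\begin{enumerate}[(a)]
\item The gaps are $O((\log s)^\gamma)$ with $\gamma<3/2$, and the digits outside $S$ are constants.
\item The gaps are bounded and $\#D_n=o(\log n)$, or the gaps are $o(\log s)$ and $\#D_n$ is bounded.
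\item The gaps are bounded and $\sup_{s\in S}d(s,L)=o(L)$ as $L\to\infty$.
\end{enumerate}
Case (c) is sharp. For every $r\ge2$ and $\eta>0$ there is an example with bounded gaps and $\sup_sd(s,L)\le\eta L$ for all large $L$, in which $X$ is never normal to base $r$.
\end{theorem}

Case (b) allows an arbitrary pattern of repeated digits. Case (a) contains a recent theorem of Becher, Bugeaud and Lew Deveali~\cite[Theorem~2]{BBL}, in which the gaps are $O(\log s)$, the set $S$ has few local patterns, and the remaining digits are zero. When some prime factor of $b$ does not divide $r$ they also treat much sparser sets, which we do not cover.

For a set $P$ of primes, the Toeplitz set $T_P$ consists of the digit sequences with $x_{pn}=x_n$ for all $p\in P$ and $n\ge1$. Its uniform measure makes the digits at the positions with no prime factor in $P$ independent and uniformly distributed. In~\cite{ABC}, absolute normality was proved for $P=\{2\}$, and an extension to finite $P$ was said to be possible in principle. We can constrain all but a small proportion of the primes.

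\begin{theorem}\label{thm:toeplitz}
Let $P$ be a set of primes such that, for some $\theta>0$ and all $2\le w\le z$,
\begin{equation}\label{dens}
\sum_{w<p\le z,\ p\notin P}\frac1p\ \ge\ \theta\sum_{w<p\le z}\frac1p-O\Big(\frac1{\log w}\Big).
\end{equation}
Then almost every element of $T_P$ is the base $b$ expansion of an absolutely normal number.
\end{theorem}

The proofs share one mechanism. We condition on the first $m$ digits and compare two independent continuations. Their difference, read in base $r$, is rescaled by a factor which depends on the fractional part of $m\log b/\log r$, and we average over $m$. Taking differences of close points goes back to Furstenberg~\cite{Fur}. The combination of conditioning, martingale differences and averaging over scalings comes from Hochman's proof of Host's theorem~\cite{Hoc22} and from~\cite{HS}, and Baker's theorem was used in this context in~\cite{BLMV}.

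We add two things. The first is a large deviation estimate, uniform in the difference, which reaches to depth $o((\log N)^{3/2})$ by Vinogradov's method. The same exponent is known for the final digits of powers, where the modulus is a prime power~\cite{Kor,KMS}. The second is an entropy increment argument, which shows that the law of the difference varies too slowly to adapt to the scaling.

The exponent $3/2$ is the limit of Vinogradov's estimate, and we do not claim that it is optimal. We do not settle Furstenberg's conjecture. Our results say nothing about very predictable measures, such as Sturmian ones, or about measures whose randomness arrives only in rare long bursts.

The theorems are proved in order in the following sections. The lemmas of Section~\ref{sec:host} are used again for Theorems~\ref{thm:rigid} and~\ref{thm:dep}.

\section{Proof of Theorem~\ref{thm:host}}\label{sec:host}

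Fix $r$ independent of $b$, and put $\alpha=\log b/\log r$. We write $e(t)=e^{2\pi it}$, $\{t\}$ for the fractional part of $t$, and $\|t\|$ for its distance to the nearest integer. We quote three classical results.

First, by the theory of linear forms in logarithms~\cite[Theorem~3.1]{Baker}, there is $\tau\ge2$ such that
\begin{equation}\label{baker}
\|q\alpha\|\ge(2q)^{-\tau}\qquad(q\ge1).
\end{equation}

Second, let $f$ be real and smooth with $|f^{(k)}|\asymp\lambda$ on an interval of length at most $T$, where $T\ge1$. Van der Corput's estimates~\cite[Theorems~5.9 and~5.13]{Tit} bound the sum of $e(f(t))$ over the integers of this interval by
\begin{equation}\label{vdc}
O\big(T\lambda^{1/2}+\lambda^{-1/2}\big)\ \text{ if }k=2,\qquad
O\big(T\lambda^{1/30}+T^{7/8}\lambda^{-1/30}\big)\ \text{ if }k=5.
\end{equation}

Third, let $T\ge2$, $F\ge T^4$ and $B\ge1$, and let $f$ be real and smooth with
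\begin{equation}\label{deriv}
B^{-j^3}F\le\frac{t^j}{j!}\,|f^{(j)}(t)|\le B^{j^3}F\qquad(j\ge1,\ T\le t\le2T).
\end{equation}
Vinogradov's estimate (\cite[Theorem~8.25]{IK}, see also~\cite[Section~4]{MRSTT}) bounds the sum of $e(f(t))$ over the integers of any subinterval of $[T,2T]$ by
\begin{equation}\label{vino}
O\Big(BT\exp\big(-2^{-18}(\log T)^3/(\log F)^2\big)\Big).
\end{equation}
The side condition $(\log B)(\log F)^2<10^{-3}(\log T)^3$, with which this is sometimes stated, only excludes a range where the bound is trivial.

\begin{lemma}\label{lem:exp}
There are $c,C>0$, depending on $b$ and $r$, such that for every real $Y$ with $|Y|\ge2$ and every set $\mathcal I$ of $N$ consecutive integers,
\[
\Big|\frac1N\sum_{m\in\mathcal I}e\big(Yr^{-\{m\alpha\}}\big)\Big|
\le C\exp\Big(-c\min\Big\{\log|Y|,\ \frac{(\log N)^3}{(\log|Y|)^2}\Big\}\Big).
\]
\end{lemma}

\begin{proof}
The minimum is at most $\log N$. So we may take $N$ large, and any saving of a fixed power of $N$ is sufficient.

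Put $Q=\lfloor N^{1/(4\tau)}\rfloor$. By Dirichlet's theorem there is $1\le q\le Q$ with $q\alpha\equiv\delta\pmod1$ and $|\delta|\le1/Q$. Let $T=\lfloor1/|\delta|\rfloor$. By \eqref{baker} we have $Q\le T\le(2Q)^\tau$. Hence $\log T\gg\log N$ and $qT\le N^{1/2}$.

Apart from fewer than $qT$ elements, $\mathcal I$ is a disjoint union of progressions $\{m_0+qt:T<t\le2T\}$. On such a progression $\{m\alpha\}=\{m_0\alpha+t\delta\}$, and $m_0\alpha+t\delta$ moves monotonically by less than $1$. Thus the range of $t$ splits into at most two intervals, on each of which the phase has the form $f(t)=Y'r^{-\delta t}$. Put $F=|Y|$. On $[T,2T]$ we have $|f(t)|\asymp F$, $1/2\le|\delta|t\le2$, and
\[
\frac{t^j}{j!}\,|f^{(j)}(t)|=|f(t)|\,\frac{(|\delta|t\log r)^j}{j!}.
\]
So \eqref{deriv} holds with $B$ depending only on $r$.

If $F\le T^{3/2}$, then \eqref{vdc} with $k=2$ bounds the sum over the interval by $O(F^{1/2}+TF^{-1/2})=O(TF^{-1/6})$. If $T^{3/2}<F<T^4$, then \eqref{vdc} with $k=5$ and $\lambda=FT^{-5}$ gives $O(T^{1-1/120})$. If $F\ge T^4$ we use \eqref{vino}. Summing over the at most $N/T$ progressions proves the lemma.
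\end{proof}

Fix an integer $h\ge1$ and $0<\eps<1$. From now on constants may depend on $b,r,h,\eps$. Let $N$ be large, and let $\ell=\ell(N)$ be an integer with
\begin{equation}\label{ell}
\ell\to\infty,\qquad\ell\le(\log N)^2.
\end{equation}
Put $\Lambda=\min\{\ell,(\log N)^3/\ell^2\}$, so that $\Lambda\le\log N$. Let $J$ be the set of integers $j$ with $b^{2\ell}\le r^j<b^{3\ell}$, and let $W=\#J=\alpha\ell+O(1)$. We work with the short Weyl averages
\[
A_m(x)=\frac1W\sum_{j\in J}e\big(hr^{\lfloor m\alpha\rfloor+j}x\big).
\]
Their frequencies are at most $hb^{m+3\ell}$, so
\begin{equation}\label{lip}
|A_m(x)-A_m(y)|\le2\pi hb^{-\ell}\qquad\text{if }|x-y|\le b^{-m-4\ell}.
\end{equation}
Call a real number $z$ \emph{bad for $m$} if $b^{-\ell}\le|z|\le1$ and $|A_m(b^{-m}z)|>\eps$.

\begin{lemma}\label{lem:bad}
There are $c,C>0$ with the following property. For every $z$ and every set $\mathcal I$ of at least $\sqrt N$ consecutive positive integers, the proportion of $m\in\mathcal I$ for which $z$ is bad is at most $Ce^{-c\Lambda}$.
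\end{lemma}

\begin{proof}
We may assume that $b^{-\ell}\le|z|\le1$ and that $\Lambda$ is large. Let $1\le k\le\ell$. Since $r^{\lfloor m\alpha\rfloor}b^{-m}=r^{-\{m\alpha\}}$, we have
\[
|A_m(b^{-m}z)|^{2k}=W^{-2k}\sum_{j_1,\dots,j_{2k}\in J}e\big(hzu\,r^{-\{m\alpha\}}\big),
\qquad u=\sum_{i=1}^k\big(r^{j_i}-r^{j_{k+i}}\big).
\]
If $u\ne0$, then $|u|\ge b^{2\ell}$, because $u$ is a multiple of $r^{\min J}$. Therefore $b^\ell\le|hzu|\le h\ell b^{3\ell}$ and $\log|hzu|\asymp\ell$. By Lemma~\ref{lem:exp}, these terms together have mean $O(e^{-c_1\Lambda})$ over $\mathcal I$, uniformly in $k$ and $z$.

The terms with $u=0$ contribute exactly
\[
\int_0^1\Big|\frac1W\sum_{j\in J}e(r^jt)\Big|^{2k}dt.
\]
Under Lebesgue measure, $e(r^jt)$ has conditional mean zero given $\{r^{j+1}t\}$. So these functions, in order of decreasing $j$, are martingale differences. Azuma's inequality for the real and imaginary parts shows that their average exceeds $\eps/2$ in modulus on a set of measure at most $4e^{-\eps^2W/16}$. The integral is thus at most $(\eps/2)^{2k}+4e^{-\eps^2W/16}$.

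By Markov's inequality the proportion in question is at most $4^{-k}+O(\eps^{-2k}e^{-c_2\Lambda})$. Take $k=\lfloor c_3\Lambda\rfloor$, where $0<c_3\le1$ and $2c_3\log(1/\eps)\le c_2/2$.
\end{proof}

Let $G$ be the set of multiples of $b^{-4\ell}$ in $[0,1)$. For a probability measure $\nu$ on $G$ put
\[
\beta_m(\nu)=(\nu\times\nu)\{(v,v'):\ v-v'\text{ is bad for }m\}.
\]

\begin{lemma}\label{lem:cs}
Let $E\subset G$ satisfy $\nu(E\cap[w])\le\eps^2$ for all words $w$ of length $\ell$. Then for every real $y$,
\[
\int_E|A_m(y+b^{-m}v)|^2\,d\nu(v)\le2\eps+\beta_m(\nu)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $a_j=hr^{\lfloor m\alpha\rfloor+j}$ and $\psi(\xi)=\int_Ee(\xi b^{-m}v)\,d\nu(v)$. The integral equals $W^{-2}\sum_{j,j'}e((a_j-a_{j'})y)\,\psi(a_j-a_{j'})$. By the Cauchy--Schwarz inequality its square is at most
\[
W^{-2}\sum_{j,j'\in J}|\psi(a_j-a_{j'})|^2=\int_E\int_E|A_m(b^{-m}(v-v'))|^2\,d\nu(v)\,d\nu(v').
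\]
The pairs with $|v-v'|<b^{-\ell}$ have mass at most $3\eps^2$. The pairs with bad difference have mass at most $\beta_m(\nu)$. For all other pairs the integrand is at most $\eps^2$.
\end{proof}

For a random digit sequence $(x_n)$ we use the following notation. Let $\F_m$ be the $\sigma$-algebra generated by $x_1,\dots,x_m$, and put
\[
V_m=\sum_{i=1}^{4\ell}x_{m+i}b^{-i}\in G,\qquad x^{(m)}=\sum_{i=1}^mx_ib^{-i}+b^{-m}V_m.
\]
By \eqref{lip}, $A_m(x^{(m)})=A_m(x)+o(1)$ uniformly in $m$ and $x$.

\begin{lemma}\label{lem:glue}
Let $N$ run through the powers of two.
\begin{enumerate}[(a)]
\item For each $N$ let $Y_1,\dots,Y_N$ be random variables with values in $[0,1]$, such that $Y_m$ is $\F_{m+4\ell}$-measurable. Then $N^{-1}\sum_{m\le N}\big(Y_m-\E(Y_m\mid\F_m)\big)\to0$ almost surely.
\item If $N^{-1}\sum_{m\le N}|A_m(x)|^2\to0$ for every $h\ge1$, then $x$ is normal to base $r$.
\end{enumerate}
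\end{lemma}

\begin{proof}
In (a), summands whose indices differ by at least $4\ell$ are orthogonal. So the second moment of the average is at most $8\ell/N$, which is summable over the powers of two.

For (b), let $N/2<M\le N$. The coefficient of $e(hr^nx)$ in $\sum_{m\le M}A_m(x)$ is
\[
W^{-1}\#\{1\le m\le M:\ n-\lfloor m\alpha\rfloor\in J\}.
\]
The last condition confines $m\alpha$ to an interval of length $W$, so the coefficient is always $O(1)$. With $O(\ell)$ exceptions, it equals $\alpha^{-1}+O(1/\ell)$ for $1\le n\le\alpha M$ and vanishes for the other $n$. Hence
\[
\Big|\sum_{n\le\alpha M}e(hr^nx)\Big|\ll\sum_{m\le N}|A_m(x)|+\frac N\ell+\ell=o(M),
\]
and Weyl's criterion applies.
\end{proof}

Now let $x$ be distributed according to a $T_b$-invariant measure $\mu$, and let $\nu_m$ be the conditional law of $V_m$ given $\F_m$. Lemma~\ref{lem:bad} concerns a fixed $z$, while the distribution of $\nu_m$ changes with $m$. The next lemma overcomes this.

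\begin{lemma}\label{lem:stat}
For some $c>0$ we have $N^{-1}\sum_{m\le N}\E\,\beta_m(\nu_m)\ll e^{-c\Lambda}$.
\end{lemma}

\begin{proof}
Let $H_m$ be the conditional Shannon entropy of $V_m$ given $\F_m$, so that $0\le H_m\le4\ell\log b$. For $0\le n\le m$, let $\nu_{m,n}$ be the conditional law of $V_m$ given only the $n$ digits $x_{m-n+1},\dots,x_m$. By invariance, $\nu_{m,n}$ has the same distribution as $\nu_n$, and the expected relative entropy of $\nu_m$ with respect to $\nu_{m,n}$ is $H_n-H_m$. In particular $H_m$ is non-increasing.

By Pinsker's inequality, the expected total variation distance between $\nu_m$ and $\nu_{m,n}$ is at most $\sqrt{(H_n-H_m)/2}$. Passing to product measures at most doubles this distance. Therefore
\begin{equation}\label{pinsker}
\E\,\beta_m(\nu_m)\le\E\,\beta_m(\nu_n)+\sqrt{2(H_n-H_m)}.
\end{equation}

Put $M=\lceil\sqrt N\rceil$ and cover $[1,N]$ by the blocks $(iM,(i+1)M]$, $0\le i<M$. On the $i$-th block use \eqref{pinsker} with $n=iM$. By Lemma~\ref{lem:bad}, for every fixed $\nu$ the mean of $\beta_m(\nu)$ over a block is at most $Ce^{-c\Lambda}$. This bounds the mean of the first term. The mean of the second term over all blocks is at most
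\[
\frac1M\sum_{i<M}\sqrt{2(H_{iM}-H_{(i+1)M})}\le\sqrt{2H_0/M}\ll N^{-1/5}.
\]
Since $M^2\le4N$ and $\Lambda\le\log N$, the lemma follows.
\end{proof}

Define
\[
\rho_m(x)=\frac{\mu(I_{m+\ell}(x))}{\mu(I_m(x))},\qquad
E_m=\{x:\rho_m(x)\le\eps^2\},\qquad
Y_m=\mathbf 1_{E_m}(x)\,|A_m(x^{(m)})|^2.
\]
Given $\F_m$, we have $x\in E_m$ precisely when $V_m$ lies in an interval $[w]$ with $|w|=\ell$ and $\nu_m[w]\le\eps^2$. So Lemma~\ref{lem:cs} gives
\begin{equation}\label{key}
\E(Y_m\mid\F_m)\le2\eps+\beta_m(\nu_m)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
Take $\ell=\lfloor(\log N)^\gamma\rfloor$ and let $N$ run through the powers of two. Then $\Lambda\gg(\log N)^{\min\{\gamma,3-2\gamma\}}$, so the bound of Lemma~\ref{lem:stat} is summable. Hence $N^{-1}\sum_{m\le N}\beta_m(\nu_m)\to0$ almost surely. By \eqref{key}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:glue}(a), almost surely
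\[
\limsup\frac1N\sum_{m\le N}Y_m\le2\eps.
\]
If $x$ also satisfies \eqref{unpred}, then $x\in E_m$ for all but $o(N)$ of the $m\le N$. It follows that $\limsup N^{-1}\sum_{m\le N}|A_m(x)|^2\le2\eps$. Outside one null set this holds for all independent $r$, all $h$ and all rational $\eps$. Lemma~\ref{lem:glue}(b) completes the proof.
\end{proof}

Let us check that Theorem~\ref{thm:host} contains Host's theorem. Let $\mu$ be ergodic with entropy $\mathfrak h>0$. In the two-sided extension, let $g_\ell$ be the conditional probability of $x_1\dots x_\ell$ given all earlier digits. For fixed $\ell$, martingale convergence and Breiman's ergodic theorem give $N^{-1}\sum_{m\le N}\rho_m\to\E g_\ell$ almost surely. By the ergodic theorem $-\ell^{-1}\log g_\ell\to\mathfrak h$, so $\E g_\ell\to0$. Since $\rho_m$ is non-increasing in $\ell$, condition \eqref{unpred} holds almost everywhere.

\section{Proof of Theorem~\ref{thm:rigid}}

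Write $L=L(N)\ge1$. Choose integers $K=K(N)\to\infty$ so slowly that $\ell=KL$ is still $o((\log N)^{3/2})$. Then \eqref{ell} holds and $\Lambda\to\infty$. Integrating \eqref{key} and using Lemma~\ref{lem:stat}, we get for every $h\ge1$
\begin{equation}\label{mean}
\limsup_{N\to\infty}\frac1N\sum_{m\le N}\int_{E_m}|A_m|^2\,d\mu\le2\eps.
\end{equation}

We first show that the sets $E_m$, which do not depend on $h$, are small. Let $\phi_h$ be the conditional expectation of $e(hx)$, under $\mu$, with respect to the $T_r$-invariant sets. The function $A_m$ is an ergodic average of $e(hx)$ of length $W$, composed with a power of $T_r$. As $T_r$ preserves $\mu$, the mean ergodic theorem gives $A_m\to\phi_h$ in $L^2(\mu)$ as $N\to\infty$, uniformly in $m$. Thus \eqref{mean} holds with $|\phi_h|^2$ in place of $|A_m|^2$. Since $|\phi_h|\le1$, it also holds with
\[
\Phi=\sum_{h\ge1}2^{-h}|\phi_h|^2.
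\]
The set $Z=\{\Phi=0\}$ is $T_r$-invariant, so $\int_Ze(hx)\,d\mu=\int_Z\phi_h\,d\mu=0$ for all $h\ge1$. The restriction of $\mu$ to $Z$ is therefore a multiple of Lebesgue measure. Because $\mu$ is singular, $\mu(Z)=0$. Now
\[
\mu(E_m)\le\mu\{\Phi<\sqrt\eps\}+\eps^{-1/2}\int_{E_m}\Phi\,d\mu,
\]
and consequently
\[
\limsup_{N\to\infty}\frac1N\sum_{m\le N}\mu(E_m)\le\omega(\eps):=\mu\{\Phi<\sqrt\eps\}+2\sqrt\eps.
\]
Here $\omega(\eps)\to0$ as $\eps\to0$. For every large $N$ we can thus choose $m\le N-\ell$ with $\mu(E_m)\le2\omega(\eps)$.

Next we cut the block of length $\ell$ into $K$ blocks of length $L$. Put $\sigma_n(x)=\mu(I_{n+L}(x))/\mu(I_n(x))$, so that $\rho_m=\prod_{i=0}^{K-1}\sigma_{m+iL}$. Outside $E_m$,
\[
\sum_{i=0}^{K-1}(1-\sigma_{m+iL})\le-\log\rho_m\le2\log(1/\eps).
\]
Hence some $n=m+iL\le N$ satisfies
\[
\int(1-\sigma_n)\,d\mu\le2\omega(\eps)+\frac{2\log(1/\eps)}K.
\]
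On the other hand, summing over the words $w$ with $\mu[w]>0$,
\[
\int\sigma_n\,d\mu=\sum_{|w|=n}\sum_{|v|=L}\frac{\mu[wv]^2}{\mu[w]}\le p_\mu(n,L).
\]
Finally, $T_b$-invariance gives $\mu[wv]=\sum_{a=0}^{b-1}\mu[awv]$, which shows that $p_\mu(n,L)$ is non-decreasing in $n$. We conclude that $\liminf_Np_\mu(N,L(N))\ge1-2\omega(\eps)$. Letting $\eps\to0$ proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:sieve}}

Let $\omega_p$ be the class struck out modulo $p$. The digit $X_n$ is $1$ if $n$ remains and $0$ otherwise, and infinitely many digits are $0$. Shifting the digits corresponds to subtracting $1$ from every $\omega_p$. This is an ergodic rotation of the compact group $\prod_{p\in\mathcal B}\mathbb Z/p\mathbb Z$. As a factor of it, $\mu$ is invariant and ergodic, with discrete spectrum and zero entropy.

The hypotheses force $\theta>0$. Let $\theta<\gamma<3/2$ and $\ell=\lfloor(\log N)^\gamma\rfloor$, with $N$ large. Let $w$ be a word of length $n\le N$, and let $v$ be a word of length $\ell$ with $k$ digits equal to $1$. We claim that
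\begin{equation}\label{sievebound}
\mu[wv]\le2\mu[w]\exp\big(-k(2\log N)^{-\theta}\big).
\end{equation}
Let $U\subset(n,n+\ell]$ be the set of positions of these $k$ digits in $wv$. Let $\Omega$ be the event that no prime $p>N^2$ of $\mathcal B$ strikes an element of $U$. Then $\mu[wv]\le\PP(\Omega)\,\PP(X\in[w]\mid\Omega)$, and
\[
\PP(\Omega)=\prod_{p\in\mathcal B,\ p>N^2}\Big(1-\frac kp\Big)\le\exp\big(-k(2\log N)^{-\theta}\big).
\]
It remains to show that $\PP(X\in[w]\mid\Omega)\le2\mu[w]$.

Sample $(\omega_p)$ conditionally on $\Omega$. Then, independently for each $p>N^2$ in $\mathcal B$, replace $\omega_p$ with probability $k/p$ by the class of a uniformly chosen element of $U$. The new configuration has the unconditioned law. The new classes strike nothing in $[1,n]$, since $p>n+\ell$. Suppose that the old configuration produces $w$, and select for each zero of $w$ one prime which strikes that position. With probability at least $1-N\ell/N^2\ge1/2$ no selected prime has its class replaced, and then the new configuration also produces $w$. This proves \eqref{sievebound}.

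Put $\delta=\prod_{p\in\mathcal B}(1-1/p)>0$, which is the probability of the digit $1$. Let $C_M$ be the set of $x$ with $x_1+\dots+x_j\ge\delta j/2$ for all $j\ge M$. By the ergodic theorem $\mu(C_M)\to1$. Applying the ergodic theorem to each $C_M$, we find that almost surely
\[
X_{n+1}+\dots+X_{n+\ell}\ge\delta\ell/2
\]
for all but $o(N)$ of the $n\le N$. For these $n$, the bound \eqref{sievebound} shows that the quotient in \eqref{unpred} is at most
\[
\eta_N=2\exp\big(-\tfrac12\delta\ell(2\log N)^{-\theta}\big),
\]
which tends to $0$. So \eqref{unpred} holds almost surely, and Theorem~\ref{thm:host} gives the normality. The same bound gives $p_\mu(N,\ell)\le\eta_N+1-\mu(C_\ell)\to0$. \qed

\section{Proof of Theorem~\ref{thm:dep}}

\begin{proof}[Proof of the main assertion]
Fix $r,h,\eps$ as in Section~\ref{sec:host}, and take $\ell=\lfloor L/4\rfloor$. By (ii), condition \eqref{ell} holds and $\Lambda\to\infty$. Choose a positive integer $g$ with $(1-\kappa)^g\le\eps^2$. For large $N$ we have $g\Delta\le\ell$.

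Let $\mathcal Z$ be the set of numbers $\sum_{i=1}^{4\ell}z_ib^{-i}$ with integers $|z_i|<b$, at most $gR$ of which are nonzero. Each is a sum of $g$ such numbers with at most $R$ nonzero coefficients. Hence $\#\mathcal Z\le(2ebL/R)^{gR}$, and (ii) gives $\log\#\mathcal Z=o(\Lambda)$.

By Lemma~\ref{lem:bad} and a union bound, and by (i), all but $o(N)$ integers $m\le N$ have the following two properties.
\begin{itemize}
\item No element of $\mathcal Z$ is bad for $m$.
\item For each $0\le i<g$, the interval $(m+i\Delta,m+(i+1)\Delta]$ contains some $s_i\in S$ with $d(s_i,L)\le R$.
\end{itemize}
These properties do not involve the random digits. Fix such an $m$.

Let $\mathcal G$ be the $\sigma$-algebra generated by all free digits except $X_{s_0},\dots,X_{s_{g-1}}$. It contains $\F_m$. Let $\nu$ be the conditional law of $V_m$ given $\mathcal G$. The digits $X_{s_i}$ are among the first $\ell$ digits of $V_m$, so $\nu[w]\le(1-\kappa)^g\le\eps^2$ whenever $|w|=\ell$. At most $gR$ digits of $V_m$ depend on the $X_{s_i}$. So any two points in the support of $\nu$ differ by an element of $\mathcal Z$, and $\beta_m(\nu)=0$.

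Put $Y_m=|A_m(X^{(m)})|^2$. Lemma~\ref{lem:cs} with $E=G$ gives $\E(Y_m\mid\mathcal G)\le2\eps$, and therefore $\E(Y_m\mid\F_m)\le2\eps$. By Lemma~\ref{lem:glue}(a), almost surely
\[
\limsup\frac1N\sum_{m\le N}|A_m(X)|^2\le2\eps
\]
along the powers of two. Since $r$, $h$ and $\eps$ were arbitrary, Lemma~\ref{lem:glue}(b) applies.
\end{proof}

\begin{proof}[Proof for the cases (a), (b) and (c)]
In case (a) we may assume $\gamma>0$. Take $\Delta=O((\log N)^\gamma)$, $R=1$ and $L=\lfloor(\log N)^{\gamma'}\rfloor$ with $\gamma<\gamma'<3/2$.

In the other two cases take $L=\lfloor\log N\rfloor$. Then (ii) holds as soon as $\Delta=o(L)$ and $R=o(L)$. This settles (c).

In case (b), let $\Delta$ be the least integer such that every interval $(m,m+\Delta]$ with $m\le N$ contains some $s(m)\in S$. Let $D=\max_{n\le2N}\#D_n$. Either hypothesis gives $D\Delta=o(L)$. Each $s$ occurs as $s(m)$ at most $\Delta$ times, so
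\[
\sum_{m\le N}d(s(m),L)\le\Delta\sum_{n\le2N}\#D_n\le2ND\Delta.
\]
By Markov's inequality, (i) holds with $R=\lceil\sqrt{D\Delta L}\,\rceil=o(L)$.
\end{proof}

\begin{proof}[Proof of sharpness]
Let $r\ge2$, $0<\eta<1$ and $\alpha=\log b/\log r$. For a large integer $t$, let $k$ be the least integer with $rb^{-k}<r^{-t}/2$, and put $T=\lceil2k/\eta\rceil$. The dependent positions are those in the blocks $(iT,iT+k]$, $i\ge1$. All other digits are free and uniform. The gaps are bounded, and for large $L$,
\[
d(s,L)\le1+k(L/T+2)\le\eta L.
\]

Let $n_i=\lceil iT\alpha\rceil$, so that $1\le r^{n_i}b^{-iT}<r$. Once the first $iT$ digits are known, the choices for the next $k$ digits confine $X$ to $b^k$ adjacent closed intervals. After multiplication by $r^{n_i}$ these have length less than $r^{-t}/2$, and together they cover an interval of length at least $1$. One of them contains a point of $\mathbb Z+r^{-t}/2$, and we choose the first such block of digits.

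Then $\{r^{n_i}X\}<r^{-t}$ for all $i$. The integers $n_i$ have density $1/(\alpha T)$. Since $T=O(t/\eta)$, this exceeds $r^{-t}$ when $t$ is large. So $(r^nX)$ is never uniformly distributed modulo~$1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:toeplitz}}

Let $S$ be the set of positive integers with no prime factor in $P$, and let $s(n)$ be the largest divisor of $n$ which lies in $S$. The digits are $X_n=X_{s(n)}$, so $D_n=\{s(n)\}$.

We begin with the bases independent of $b$. Under \eqref{dens}, a theorem of Matom\"aki and Radziwi\l\l~\cite[Corollary~1.2(i)]{MR} gives the following. For $2\le H\le M$, all but $O(MH^{-1/3})$ of the $m\in[M,2M]$ are such that $S$ meets the interval
\[
\Big(m,\ m+H\prod_{p\le M,\ p\in P}(1-1/p)^{-1}\Big].
\]
The product is $O(\log M)$. Take $\Delta=\lfloor(\log N)^{5/4}\rfloor$ and $H=(\log N)^{1/5}$, and sum over dyadic ranges. It follows that $S$ meets $(m,m+\Delta]$ for all but $o(N)$ integers $m\le N$.

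Take $L=\lfloor(\log N)^{4/3}\rfloor$ and $R=1$. The digit $X_s$ recurs only at multiples of $s$, so $d(s,L)=1$ for $s>L$. Both conditions of Theorem~\ref{thm:dep} hold, and $X$ is almost surely normal to every base independent of $b$.

It remains to prove normality to base $b$. By the upper bound sieve and \eqref{dens}, the number of integers up to $y\ge1$ with all prime factors in $P$ is
\[
\ll y\prod_{p\le y,\ p\notin P}(1-1/p)\ll y(\log2y)^{-\theta}.
\]
Thus, for $s\le2N$,
\begin{equation}\label{class}
c_s:=\#\{n\le2N:\ s(n)=s\}\ll\frac Ns\Big(\log\frac{4N}s\Big)^{-\theta}.
\end{equation}
Splitting at $s=\sqrt N$ gives $\sum_sc_s^2\ll N^2(\log N)^{-2\theta}$.

Fix a word $u$ of length $k$. For $N\ge k$, let $Z_N$ be the number of $n\le N$ with $X_{n+1}\dots X_{n+k}=u$. If $s(n+i)=s(n+j)$ with $1\le i<j\le k$, then this common value divides $j-i$ and so is less than $k$. By \eqref{class} this happens for $o(N)$ integers $n\le N$. For all other $n$ the $k$ digits are independent, so $\E Z_N=(b^{-k}+o(1))N$.

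Changing the free digit $X_s$ changes $Z_N$ by at most $kc_s$. McDiarmid's bounded differences inequality gives, for every $\eta>0$,
\[
\PP\big(|Z_N-\E Z_N|>\eta N\big)\le2\exp\big(-c\eta^2(\log N)^{2\theta}\big),
\]
with $c>0$ depending on $k$ and $P$. This is summable along $N_i=\lfloor e^{\sqrt i}\rfloor$. Since $N_{i+1}/N_i\to1$ and $Z_N$ is non-decreasing, $Z_N/N\to b^{-k}$ almost surely. So $X$ is almost surely normal to base $b$, and hence to every base which is not independent of $b$. \qed

\begin{thebibliography}{99}

\bibitem{ABC} C. Aistleitner, V. Becher and O. Carton, \emph{Normal numbers with digit dependencies}, arXiv:1804.02844.

\bibitem{Baker} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BBL} V. Becher, Y. Bugeaud and S. Lew Deveali, \emph{Normal numbers to multiplicatively independent bases in Cantor sets of Hausdorff dimension zero}, arXiv:2612.09007.

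\bibitem{BLMV} J. Bourgain, E. Lindenstrauss, P. Michel and A. Venkatesh, \emph{Some effective results for $\times a\times b$}, Ergodic Theory Dynam. Systems 29 (2009), 1705--1722.

\bibitem{BJ} P. Burton and K. Juschenko, \emph{Entropic rates from eigenfunction structure for $\times2\times3$}, arXiv:2610.04745.

\bibitem{Cassels} J. W. S. Cassels, \emph{On a problem of Steinhaus about normal numbers}, Colloq. Math. 7 (1959), 95--101.

\bibitem{Fur} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem{Hoc22} M. Hochman, \emph{A short proof of Host's equidistribution theorem}, Israel J. Math. 251 (2022), 527--539.

\bibitem{Hoc26} M. Hochman, \emph{Dense $\times b$-orbits from $\times a$-invariant sets and measures, in zero entropy}, arXiv:2609.21481.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. 202 (2015), 427--479.

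\bibitem{Host} B. Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. 91 (1995), 419--428.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{Johnson} A. Johnson, \emph{Measures on the circle invariant under multiplication by a nonlacunary subsemigroup of the integers}, Israel J. Math. 77 (1992), 211--240.

\bibitem{KMS} B. Kerr, L. M\'erai and I. E. Shparlinski, \emph{On digits of Mersenne numbers}, Rev. Mat. Iberoam. 38 (2022).

\bibitem{Kor} N. M. Korobov, \emph{On the distribution of digits in periodic fractions}, Mat. Sb. 89 (1972), 654--670.

\bibitem{Lin} E. Lindenstrauss, \emph{$p$-adic foliation and equidistribution}, Israel J. Math. 122 (2001), 29--42.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals II}, arXiv:2007.04290.

\bibitem{MRSTT} K. Matom\"aki, M. Radziwi\l\l, X. Shao, T. Tao and J. Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, arXiv:2106.03335.

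\bibitem{Rudolph} D. J. Rudolph, \emph{$\times2$ and $\times3$ invariant measures and entropy}, Ergodic Theory Dynam. Systems 10 (1990), 395--406.

\bibitem{Schmidt} W. M. Schmidt, \emph{On normal numbers}, Pacific J. Math. 10 (1960), 661--672.

\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
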